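\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title[Volume-preserving actions of simple algebraic $\Q$-groups]
{Volume-preserving actions of simple algebraic $\Q$-groups: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

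\begin{abstract}
Morris and Zimmer proved that the rational points of an isotropic, almost-simple $\Q$-group $\GG$, of higher rank at every place, have only finite volume-preserving actions on compact manifolds of small dimension. We give a simpler proof. After an appeal to cocycle superrigidity, we apply property~$(T)$ to an approximate identity, and then use the fact that a unipotent element is conjugate to its $p^2$th power for every prime~$p$. The Congruence Subgroup Property is not needed. A supplementary argument reaches every dimension below that of the smallest simple factor of $\GG(\R)^\circ$, which is the bound that Morris and Zimmer conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Call an action \emph{finite} if its kernel has finite index. Zimmer's conjecture predicts that the volume-preserving actions of a higher-rank arithmetic group $\GG(\Z)$ on compact manifolds of small dimension are all finite (see the survey \cite{Fisher}). Morris and Zimmer \cite{MZ} proved the corresponding statement for $\GG(\Q)$, and our purpose is to simplify its proof. The basic example is:

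\begin{thm}[{\cite[Thm.~1.1]{MZ}}]\label{SLn}
If $n\ge3$, then every $C^\infty$, volume-preserving action of\/ $\SL(n,\Q)$ on a compact manifold of dimension less than~$n$ is trivial.
\end{thm}

This is the case $\GG=\mathbf{SL}_n$ of their main theorem:

\begin{thm}[{\cite[Thm.~1.3]{MZ}}]\label{main}
Let $M$ be a compact manifold of dimension $d\ge1$, and suppose:
\begin{enumerate}
\item[(a)] $\GG$ is an almost-simple linear algebraic $\Q$-group that is isotropic over\/~$\Q$, and all simple factors of\/ $\GG(\Q_v)$ have $\Q_v$-rank $\ge2$, at each place~$v$;
\item[(b)] every continuous homomorphism $\GG(\R)^\circ\to\GL(d,\C)$ is trivial; and
\item[(c)] $G$ has finite index in\/ $\GG(\Q)$.
\end{enumerate}
Then all $C^\infty$, volume-preserving actions of~$G$ on~$M$ are finite.
\end{thm}

The proof in \cite{MZ} quotes a theorem of Zimmer \cite[Cor.~1.3]{ZimmerSpectrum} to see that each $S$-arithmetic subgroup acts measurably through a compact group. It shows that this group is profinite by Margulis's theorem on homomorphisms to compact Lie groups, and then identifies it by the Congruence Subgroup Property. We use none of these three results. They are replaced by two observations.
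\begin{itemize}
\item A measurable invariant Riemannian metric (which comes from cocycle superrigidity, as it does in Zimmer's theorem) gives an almost invariant approximate identity on $M\times M$. Property~$(T)$ makes it invariant. Since integral operators are compact, the action has discrete spectrum.
\item A unipotent element is conjugate to its $p^2$th power, so the orders of its eigenvalues are prime to~$p$. This is true for every~$p$, so it acts trivially.
\end{itemize}

These observations, carried out in Section~\ref{S2}, suffice whenever the simply connected cover $\tG(\R)$ has no nontrivial $d$-dimensional real representation. In particular, they suffice for every simply connected~$\GG$. This is the range in which superrigidity provides an invariant metric.

Hypothesis~(b) allows a little more. For $\GG=\mathbf{PGL}_4$ it permits $d=5$, although $\tG(\R)=\SL(4,\R)$ acts on~$\R^4$. Such cases are not discussed in \cite{MZ}, but they belong to the theorem as stated, so we treat them in Section~\ref{S3}. The same work proves the conjecture made at the end of \cite[\S1]{MZ}:

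\begin{thm}\label{sharp}
Theorem~\ref{main} holds for $C^1$ actions, and with {\upshape(b)} replaced by:
\begin{enumerate}
\item[(b$'$)] every simple factor of\/ $\GG(\R)^\circ$ has dimension greater than~$d$.
\end{enumerate}
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item The adjoint representation on a simple factor shows that (b) implies~(b$'$). The bound in (b$'$) is optimal, since $\GG(\Q)\cap\GG(\R)^\circ$ acts on the compact quotients of each simple factor of the adjoint group.

\item Theorem~\ref{SLn} also follows from the work of Brown, Fisher and Hurtado \cite{BFH} on $\SL(n,\Z)$. More recently, Lee and Miller \cite[Thm.~1.6]{LeeMiller} proved the smooth volume-preserving case of Zimmer's conjecture, which yields another proof of Theorem~\ref{main} in the range of Section~\ref{S2}. Both results are much stronger than is needed here. The first relies on Ratner's theorems and strong property~$(T)$. The second relies on cocycle superrigidity, property~$(T)$, and quasi-invariant measures on diffeomorphism groups.

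\item We take from \cite{MZ} the plan of varying the $S$-arithmetic subgroup, and the use of the Kneser--Tits and Mann--Su theorems. For volume measures, the conclusion of the first observation is due to Zimmer \cite[Thm.~1.7]{ZimmerSpectrum}. The device of applying property~$(T)$ to square roots of densities appears in \cite[Lem.~2.6]{KLZ}. Its use in \cite{LeeMiller}, for random local metrics at a small scale, is the closest to ours. The eigenvalue argument is familiar from Grothendieck's proof of the monodromy theorem. In Section~\ref{S3}, the use of vectors fixed by one factor in an induced representation goes back to Margulis and Shalom (see \cite{Shalom}), and the linearization of small displacements is in the spirit of Thurston's stability theorem \cite{Thurston}.
\end{enumerate}
\end{rems}

\section{Proof of Theorem~\ref{main}}\label{S2}

Fix a $C^1$, volume-preserving action of $G$ on~$M$, and assume (a), (b$'$) and~(c). Thus we prove Theorem~\ref{sharp} at the same time. After intersecting $G$ with $\GG^\circ(\Q)$, we may suppose that $\GG$ is connected.

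\begin{notation}\leavevmode
\begin{enumerate}
\item $\pi\colon\tG\to\GG$ is the simply connected cover, realized as a matrix group over~$\Q$, and $H$ is the connected Lie group $\tG(\R)$.
\item For a finite set $S$ of primes, put
\[
\Z_S=\Z[1/p:p\in S],\qquad \Gamma_S=\tG(\Z_S),\qquad L_S=\prod_{p\in S}\tG(\Q_p).
\]
\item $M$ is smoothly embedded in some $\R^N$, and $\|\cdot\|$ is the Euclidean norm. Any inner product on $T_xM$ is extended to $\R^N$ by keeping the normal space orthogonal to $T_xM$, with its Euclidean inner product.
\end{enumerate}
\end{notation}

Here are the standard facts that we need about these groups.

\begin{lem}\label{facts}\leavevmode
\begin{enumerate}
\item\label{gen} $\tG(\Q)$ is generated by unipotent elements.
\item\label{conj} If $u\in\tG(\Q)$ is unipotent and $p$ is prime, then $aua^{-1}=u^{p^2}$ for some $a\in\tG(\Q)$.
\item\label{quot} $\pi(\tG(\Q))$ is a normal subgroup of~$G$, and the quotient is abelian of finite exponent.
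\item\label{T} $\Gamma_S$ is a lattice in $H\times L_S$, and both $L_S$ and\/ $\Gamma_S$ have property~$(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{gen}) This is the Kneser--Tits theorem over number fields \cite[Thm.~8.1]{Gille}.

(\ref{conj}) By the Jacobson--Morozov theorem, $u$ is the image of $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ under a $\Q$-homomorphism $\mathbf{SL}_2\to\tG$. Let $a$ be the image of $\operatorname{diag}(p,p^{-1})$.

(\ref{quot}) A unipotent element has rational roots of all orders, so it lies in every subgroup of finite index. Hence $\pi(\tG(\Q))\subseteq G$, by~(\ref{gen}). Now lift $g,g'\in G$ to $\tilde g,\tilde g'\in\tG(\overline\Q)$. A Galois automorphism multiplies each lift by an element of the finite central group $\ker\pi$. So $[\tilde g,\tilde g']$ and $\tilde g^{\,|\ker\pi|}$ are rational.

(\ref{T}) These are theorems of Borel \cite[\S5.4]{PR} and, in view of~(a), Kazhdan \cite[Thms.~1.6.1 and~1.7.1]{BHV}.
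\end{proof}

We use property~$(T)$ in the following form \cite[Prop.~1.1.9]{BHV}. If $\xi_n$ is a bounded sequence in a unitary or orthogonal representation, and $\|g\xi_n-\xi_n\|\to0$ uniformly for $g$ in compact sets, then the distance from $\xi_n$ to the space of invariant vectors tends to~$0$.

By Lemma~\ref{facts}(\ref{quot}), $\tG(\Q)$ acts on~$M$. We will see that this action is trivial. The main step is:

\begin{prop}\label{discrete}
There is a finite set $S_0$ of primes, such that if $S\supseteq S_0$, and $\mu$ is an ergodic\/ $\Gamma_S$-invariant probability measure on~$M$, then $L^2(M,\mu)$ is a Hilbert sum of finite-dimensional\/ $\Gamma_S$-invariant subspaces.
\end{prop}

Fix $S$ and $\mu$, and write $\Gamma=\Gamma_S$ and $L=L_S$. Hypothesis~(a) allows us to use Zimmer's cocycle superrigidity theorem, in the version due to Fisher and Margulis.

\begin{thm}[{\cite[Thm.~1.4]{FM}}]\label{CSR}
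Let $\alpha\colon\Gamma\times M\to\GL(d,\R)$ be a measurable cocycle, with $\log^+\|\alpha(\gamma,\cdot)\|\in L^1(\mu)$ for each~$\gamma$. Then $\alpha$ is cohomologous to a cocycle $\rho(\gamma)\,c(\gamma,x)$, where $\rho\colon H\times L\to\GL(d,\R)$ is a continuous homomorphism, and $c$ takes values in a compact group that centralizes the image of~$\rho$.
\end{thm}

Here $\rho$ is trivial on~$L$, because the kernel of $\rho|_L$ is open, and $L$ has no proper open normal subgroup \cite[\S7.2]{PR}. Apply the theorem to the derivative cocycle. We obtain measurable isomorphisms $\beta_x\colon T_xM\to\R^d$ with $\beta_{\gamma x}\,D\gamma_x\,\beta_x^{-1}=\rho(\gamma)\,c(\gamma,x)$, and we may take $c$ to be orthogonal. For $h\in H$ and $v\in T_xM$, put $|v|_{h,x}=\|\rho(h)^{-1}\beta_xv\|$. For a.e.~$x$, and all $h$, $\gamma$ and~$v$, we then have
\begin{equation}\label{isom}
|D\gamma_x v|_{\gamma h,\gamma x}=|v|_{h,x}.
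\end{equation}
If $\rho$ is trivial, the parameter $h$ plays no role, and this is an invariant metric.

Smoothness will enter again only through the definition of the derivative. If $y\to x$ in~$M$, and $v$ is the component of $y-x$ in $T_xM$, then
\begin{equation}\label{taylor}
y-x=v+o(\|v\|)\qquad\text{and}\qquad \gamma y-\gamma x=D\gamma_xv+o(\|v\|).
\end{equation}

A kernel $k\in L^1(M\times M,\mu\times\mu)$ acts on bounded functions by the formula $k\phi(x)=\int k(x,y)\phi(y)\,d\mu(y)$. We have $\|k\phi\|_1\le\|k\|_1\|\phi\|_\infty$ and $\gamma(k\phi)=(\gamma k)(\gamma\phi)$, where $\Gamma$ acts diagonally on $M\times M$. Since $k$ is an $L^1$-limit of kernels of finite rank, it maps the unit ball of $L^\infty$ to a totally bounded subset of~$L^1$. Our approximate identity is
\[
k_n^h(x,y)=\frac{w_n^h(x,y)}{\int w_n^h(x,z)\,d\mu(z)},
\qquad\text{where}\quad
w_n^h(x,y)=\Bigl(\frac1n+|y-x|_{h,x}\Bigr)^{-d-1}.
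\]

\begin{lem}\label{kernel}
For all $h\in H$, $\gamma\in\Gamma$ and $\phi\in C(M)$, we have
\[
\|k_n^h\phi-\phi\|_1\to0\qquad\text{and}\qquad
\Bigl\|\gamma\sqrt{k_n^h}-\sqrt{k_n^{\gamma h}}\,\Bigr\|_2\to0 .
\]
\end{lem}

\begin{proof}
First, $\int\|y-x\|^{-d-1}\,d\mu(y)=\infty$ for a.e.~$x$. Indeed, let $A$ be the set where this integral is at most~$b$. A ball of radius~$r$ centered in~$A$ has measure at most $br^{d+1}$, and $O(r^{-d})$ such balls cover~$A$, so $\mu(A)=0$.

Thus, for a.e.~$x$, the integral of $w_n^h(x,\cdot)$ tends to infinity, while $w_n^h(x,\cdot)$ stays bounded outside each neighborhood of~$x$. So the probability densities $k_n^h(x,\cdot)$ concentrate at~$x$. This gives the first limit, by dominated convergence.

By \eqref{isom} and \eqref{taylor}, the ratio $w_n^{\gamma h}(\gamma x,\gamma y)/w_n^h(x,y)$ tends to~$1$ as $y\to x$, uniformly in~$n$. The normalizations $k_n^{\gamma h}(\gamma x,\gamma\,\cdot)$ and $k_n^h(x,\cdot)$ of these two functions are probability densities that concentrate at~$x$. Hence their distance in $L^1(\mu)$ tends to~$0$. Integrate over~$x$, and use $(\sqrt s-\sqrt t)^2\le|s-t|$, to obtain the second limit.
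\end{proof}

\begin{proof}[Proof of Proposition~\ref{discrete} when $\rho$ is trivial]
The kernels $k_n=k_n^h$ do not depend on~$h$, so the unit vectors $\sqrt{k_n}\in L^2(M\times M)$ are almost invariant. Property~$(T)$ gives invariant real functions $\xi_n$ with $\|\xi_n-\sqrt{k_n}\|_2\to0$. The kernels $K_n=\xi_n^2$ are invariant, and $\|K_n-k_n\|_1\to0$. Therefore, for $\phi\in C(M)$,
\[
\sup_{\gamma\in\Gamma}\|\gamma\phi-K_n(\gamma\phi)\|_1=\|\phi-K_n\phi\|_1\to0 .
\]
Each set $K_n(\Gamma\phi)$ is totally bounded in~$L^1$, so $\Gamma\phi$ is too. Being uniformly bounded, it is also totally bounded in~$L^2$. Hence the image of $\Gamma$ in the unitary group of $L^2(M,\mu)$ has compact closure in the strong operator topology. The Peter--Weyl theorem now gives the conclusion.
\end{proof}

If $\GG$ is simply connected and satisfies~(b), then $\rho$ is always trivial. We postpone the case of nontrivial~$\rho$ to Section~\ref{S3}, and finish the proof of the theorem.

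Let $u\in\tG(\Q)$ be unipotent, and let $\phi\in C(M)$. Let $\nu$ be the spectral measure of~$\phi$ for the unitary operator~$u$ on $L^2(M,\mathrm{vol})$. Given a prime~$p$, choose $a$ as in Lemma~\ref{facts}(\ref{conj}), and choose $S\supseteq S_0$ so that $u,a\in\Gamma_S$. In a finite-dimensional unitary representation of~$\Gamma_S$, the map $z\mapsto z^{p^2}$ permutes the eigenvalues of~$u$. So each eigenvalue satisfies $z^{p^{2j}-1}=1$ for some $j\ge1$, and therefore lies in the set $R_p$ of roots of unity of order prime to~$p$.

Now $\nu$ is the average of the spectral measures of~$\phi$ with respect to the $\Gamma_S$-ergodic components of the volume. By Proposition~\ref{discrete}, each of these is concentrated on~$R_p$, so $\nu$ is too. Since $\bigcap_pR_p=\{1\}$, we conclude that $u\phi=\phi$ a.e., and hence everywhere, by continuity. As $\phi$ is arbitrary, $u$ acts trivially on~$M$.

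By Lemma~\ref{facts}(\ref{gen}), all of $\tG(\Q)$ acts trivially. So Lemma~\ref{facts}(\ref{quot}) shows that $G$ acts through an abelian group of finite exponent, and we can end as in \cite{MZ}.

\begin{thm}[{\cite[Thm.~2.5]{MannSu}}]
For a given prime~$p$ and a given compact, connected manifold, there is an upper bound on the integers~$r$ for which $(\Z/p\Z)^r$ acts faithfully by homeomorphisms.
\end{thm}

An abelian group of finite exponent is a direct sum of cyclic groups. If it is infinite, then for some~$p$ it contains every $(\Z/p\Z)^r$. So the finite-index subgroup of~$G$ that preserves each component of~$M$ has a finite action on each component. Therefore the action of~$G$ is finite.

\section{Proof of Proposition~\ref{discrete} when $\rho$ is nontrivial}\label{S3}

The same kernels will show that the action extends measurably to a compact extension of~$H$. We then show that $M$ has no room for the directions of~$H$.

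The nilpotent elements span the Lie algebra of $\tG$ over~$\Q$, since their span is an ideal, and it is nonzero because $\GG$ is isotropic. Choose a basis $X_0,X_1,\dots$ of nilpotent elements. Let $S_0$ be a nonempty finite set of primes, such that the polynomials $\exp(tX_i)$ have coefficients in~$\Z_{S_0}$. For $S\supseteq S_0$, the group $\Gamma=\Gamma_S$ contains each $\exp(\Z_SX_i)$, so it is dense in~$H$.

\begin{notation}
Let $\cG$ be a locally compact, second countable group, with a homomorphism $\Gamma\to\cG$ that makes $\Gamma$ a lattice in $\cG\times L$. Let $(E_h)_{h\in\cG}$ be a measurable field of separable real Hilbert spaces, on which $\Gamma$ acts by linear isometries $E_h\to E_{\gamma h}$.
\begin{enumerate}
\item Convergence \emph{in measure} refers to Haar measure on each compact set.
\item A measurable section $\sigma$ is \emph{invariant} if $\sigma(\gamma h)=\gamma\sigma(h)$ a.e., for each~$\gamma$.
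\item A sequence $\sigma_n$ is \emph{almost invariant} if $\|\sigma_n(\gamma h)-\gamma\sigma_n(h)\|\to0$ in measure, for each~$\gamma$.
\end{enumerate}
\end{notation}

\begin{lem}\label{P}
There is a linear map $P$ from bounded sections to invariant sections, such that, for every uniformly bounded sequence~$\sigma_n$:
\begin{enumerate}
\item\label{Pcont} if $\sigma_n\to0$ in measure, then $P\sigma_n\to0$ in measure;
\item\label{Pclose} if $\sigma_n$ is almost invariant, then $\sigma_n-P\sigma_n\to0$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
Regard sections over $\cG$ as sections over $\cG\times L$ that do not depend on the second coordinate. Let $F$ be a fundamental domain for $\Gamma$ in $\cG\times L$. The invariant sections over $\cG\times L$ that are square-integrable on~$F$ form a Hilbert space, on which $L$ acts orthogonally by right translation. Convergence in this space implies convergence in measure. Let $\hat\sigma$ be the element that agrees with $\sigma$ on~$F$, and let $P\sigma$ be its projection to the $L$-fixed vectors. Then (\ref{Pcont}) holds because $F$ has finite measure.

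If $\sigma_n$ is almost invariant, then $\hat\sigma_n-\sigma_n\to0$ in measure on each translate $\gamma F$, and therefore on $\cG\times L$. For $l\in L$, we have
\[
\|l\hat\sigma_n-\hat\sigma_n\|^2=\int_{Fl}\|\hat\sigma_n-\sigma_n\|^2 .
\]
This tends to~$0$ uniformly for $l$ in compact sets, since the integrand is uniformly bounded, and $F$ is compact up to a set of arbitrarily small measure. Property~$(T)$ for~$L$ gives $\|\hat\sigma_n-P\sigma_n\|\to0$, and (\ref{Pclose}) follows.
\end{proof}

Give the group $\Aut(M,\mu)$ of measure-preserving transformations the strong operator topology. It is a closed subgroup of the unitary group of $L^2(M,\mu)$.

\begin{lem}\label{proper}
For each compact, symmetric $B\subset H$, the image of\/ $\Gamma\cap B$ in $\Aut(M,\mu)$ has compact closure.
\end{lem}

\begin{proof}
As in Section~\ref{S2}, it suffices to show that $(\Gamma\cap B)\phi$ is totally bounded in~$L^1$, for each $\phi\in C(M)$. Take $\cG=H$ and $E_h=L^2(M\times M)$. The sections $\sigma_n(h)=\sqrt{k_n^h}$ are almost invariant, by Lemma~\ref{kernel}. So the kernels $K_n(h)=(P\sigma_n(h))^2$ satisfy $K_n(\gamma h)=\gamma K_n(h)$ a.e., and $\|K_n(h)\phi-\phi\|_1\to0$ in measure.

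Given $\epsilon>0$, fix $n$ and a compact set $A\subset H$ of positive measure on which $\|K_n(h)\phi-\phi\|_1<\epsilon$. By Lusin's theorem, $K_n\colon H\to L^1(M\times M)$ is continuous on a compact set $A'\subseteq BA$, such that $BA\setminus A'$ has smaller measure than~$A$. For each $\gamma\in\Gamma\cap B$, a positive-measure set of $h\in A$ has $\gamma h\in A'$. For almost every such~$h$, the function $\gamma\phi$ is within $\epsilon$ of
\[
\gamma\bigl(K_n(h)\phi\bigr)=K_n(\gamma h)(\gamma\phi).
\]
The right-hand side lies in the image of a fixed ball of $L^\infty$ under the compact family of kernels $K_n(A')$, and that image is totally bounded.
\end{proof}

Let $\cH$ be the closure of $\Gamma$ in $H\times\Aut(M,\mu)$. By Lemma~\ref{proper}, the projection $\cH\to H$ is proper, so $\cH$ is locally compact. The projection is onto, since $\Gamma$ is dense in~$H$, and its kernel $C$ is compact. Hence $\Gamma$ is a lattice in $\cH\times L$.

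Each $\exp(tX_i)$ lifts to a one-parameter subgroup $u_i(t)$ of~$\cH$. Indeed, the closure $U$ of $\exp(\Z_SX_i)$ in $\cH$ is abelian, and is an extension of $\R$ by a compact group. So the Pontryagin dual of~$U$ has $\R$ as an open subgroup. That subgroup is a direct summand, because it is divisible, and hence the extension splits.

By point realization \cite[App.~B and Thm.~2.1.19]{ZimmerBook}, the homomorphism $\cH\to\Aut(M,\mu)$ comes from a continuous, measure-preserving action on a compact metric space~$\Omega$. We identify a conull $\Gamma$-invariant set $M_0\subseteq M$, on which \eqref{isom} holds, with a conull subset of~$\Omega$. For $\omega\in\Omega$, the image in~$H$ of the stabilizer of~$\omega$ is a closed subgroup~$H_\omega$. Write $\hh_\omega\subseteq\hh$ for the Lie algebras of $H_\omega$ and~$H$.

\begin{lem}\label{noroom}
$H_\omega=H$ for a.e.~$\omega$.
\end{lem}

\begin{proof}
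The distribution of $\hh_\omega$ is an $\Ad H$-invariant probability measure on the space of subspaces of~$\hh$. A recurrent point of a unipotent flow on a Grassmannian is fixed, so Poincar\'e recurrence shows that $\hh_\omega$ is a.e.\ normalized by every~$X_i$, and is thus an ideal. (This is the usual proof of Borel density.) By Fubini's theorem, a.e.~$\omega$ also satisfies $h\omega\in M_0$ for a.e.\ $h\in\cH$. Fix $\omega$ with both properties, and suppose $\hh_\omega\ne\hh$.

By (b$'$), we may assume that $X_0,\dots,X_d$ are linearly independent modulo~$\hh_\omega$. For $t=(t_0,\dots,t_d)\in\R^{d+1}$, put
\[
\psi(t)=u_0(t_0)\cdots u_d(t_d)\qquad\text{and}\qquad g_t=\psi(t)\,\psi(-t)^{-1}.
\]
Then $g_{-t}=g_t^{-1}$. The image of $g_t$ in $H/H_\omega$ is an immersion at $t=0$, so $g_t\omega\ne\omega$ for all small $t\ne0$. We consider only such~$t$.

Define $f(h)=h\omega\in M_0\subset\R^N$ for a.e.\ $h\in\cH$, so $f(\gamma h)=\gamma f(h)$. Let $|\cdot|_h=|\cdot|_{h,f(h)}$, where $h$ is replaced by its image in~$H$ in the first subscript. Take $\cG=\cH$, and let $E_h$ be $T_{f(h)}M$ with this norm. By \eqref{isom}, $\Gamma$ acts isometrically on this field. The inner product of two invariant sections is a $\Gamma$-invariant function on~$\cH$, so it is a.e.\ constant, because $\Gamma$ is dense. Hence the invariant sections form a Euclidean space $\cV$ of dimension at most~$d$.

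The displacement $\Delta_t(h)=f(hg_t)-f(h)$ is nonzero for a.e.~$h$. Let $\sigma_t(h)$ be the component of $\Delta_t(h)/|\Delta_t(h)|_h$ in~$E_h$. Recall that right translation of a measurable function on $\cH$ is continuous for convergence in measure. This has two consequences. First, $\sigma_t$ depends continuously on $t\ne0$, so the map $t\mapsto P\sigma_t\in\cV$ is continuous, by Lemma~\ref{P}(\ref{Pcont}). Second, $\Delta_t\to0$ in measure as $t\to0$. So \eqref{isom} and \eqref{taylor} show that $\sigma_t$ is almost invariant as $t\to0$, and that $\Delta_t/|\Delta_t|_h-\sigma_t\to0$ in measure. By Lemma~\ref{P}(\ref{Pclose}),
\begin{equation}\label{direction}
\Delta_t/|\Delta_t|_h-P\sigma_t\to0\quad\text{in measure, as }t\to0 .
\end{equation}
In particular, the norm of $P\sigma_t$ tends to~$1$.

Since $\dim\cV\le d$, the Borsuk--Ulam theorem shows that every small sphere about~$0$ in $\R^{d+1}$ contains a point $t$ with $P\sigma_t=P\sigma_{-t}$. Let $t\to0$ along a sequence of such points, for which $P\sigma_t$ converges to a unit vector $\tau\in\cV$. Put $\theta(h)=\tau(h)/\|\tau(h)\|\in\R^N$. By \eqref{direction},
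\[
\Delta_t/\|\Delta_t\|\to\theta\qquad\text{and}\qquad\Delta_{-t}/\|\Delta_{-t}\|\to\theta
\]
in measure. But $\Delta_{-t}(hg_t)=-\Delta_t(h)$, and $\theta(hg_t)\to\theta(h)$ in measure. Therefore $\theta=-\theta$, which is impossible for a unit vector. So $\hh_\omega=\hh$, and $H_\omega=H$ because $H$ is connected.
\end{proof}

Lemma~\ref{noroom} says that almost every $\cH$-orbit is a $C$-orbit. Since $\mu$ is ergodic and $C$ is compact, $\mu$ is carried by a single $C$-orbit. So the $C$-isotypic subspaces of $L^2(M,\mu)$ are finite-dimensional, by the Peter--Weyl theorem. They are permuted by~$\cH$, because $C$ is normal. The stabilizer of each one contains~$C$, and it is open, because distinct isotypic subspaces are orthogonal. As $\cH/C\cong H$ is connected, each of these subspaces is $\cH$-invariant, and hence $\Gamma$-invariant. This proves Proposition~\ref{discrete}, and with it Theorems \ref{main} and~\ref{sharp}.

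\end{document}
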